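\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sN}{\mathsf N}
\newcommand{\sC}{\mathsf C}

\begin{document}
\title[No inertial manifold for damped and driven KdV]{Non-existence of an inertial manifold for the weakly damped and driven Korteweg--de Vries equation}
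\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periodic, weakly damped and driven Korteweg--de Vries equation need not have an inertial manifold. For every period and every damping coefficient there is a smooth, time-independent force for which the global attractor contains almost regular simplices of every dimension. The attractor then has infinite Assouad dimension, although its fractal dimension is finite. It lies on no finite-dimensional Lipschitz manifold, invariant or not, and it has no bi-Lipschitz embedding into a Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation governs long waves of small amplitude that travel in one direction. If the waves lose energy by friction and gain it from a steady source, the equation becomes
\begin{equation}\label{KdV}
u_t+uu_x+u_{xxx}+\gamma u=f(x),\qquad \gamma>0 .
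\end{equation}
We take $u$ and $f$ to be $L$-periodic in $x$, with mean zero. For $f\in H^2$, Ghidaglia \cite{Gh1,Gh2} proved that \eqref{KdV} has a global attractor $\A$ in $H^2$, with finite fractal dimension in $H^1$. The same attractor has since been obtained in much larger phase spaces \cite{Go,ET,Sh}.

It is natural to ask whether the dynamics on $\A$ is the restriction of \eqref{KdV} to an \emph{inertial manifold} \cite{FST}. This is a finite-dimensional, positively invariant Lipschitz manifold that contains $\A$ and attracts solutions exponentially. Jolly, Sadigov and Titi \cite{JST} name \eqref{KdV}, along with the two-dimensional Navier--Stokes equations, as a case in which the question is open. As a substitute they construct a determining form, which is an ordinary differential equation in an infinite-dimensional space of trajectories. It rests on recovering a solution from the whole history of finitely many Fourier modes. One may also ask for less than an inertial manifold. The attractor is a H\"older graph over a finite-dimensional subspace \cite{FO}, and one would like this graph to be Lipschitz. Failing that, one would like $\A-\A$ to have finite Assouad dimension, which is the hypothesis of the reduction in \cite{PRS}. We show that all three statements are false for \eqref{KdV} in general.

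The closest earlier work is that of Mora and Sol\`a-Morales \cite{MS} on wave equations with small damping. There, as here, infinitely many eigenvalues lie on one vertical line, and they use this to exclude invariant $C^1$ manifolds containing the attractor. For parabolic equations, smooth or normally hyperbolic inertial manifolds are excluded in \cite{MSS,Ro}. Lipschitz ones are excluded by Eden, Kalantarov and Zelik \cite{EKZ} for abstract equations, and by Kostianko and Zelik \cite{KZ} for reaction-diffusion-advection systems; see \cite{Ze} for a survey. We follow \cite{EKZ} in looking for almost orthogonal configurations in the attractor. In all these examples the nonlinearity is at one's disposal. In \eqref{KdV} it is fixed, and only the function $f(x)$ can be chosen.

The mechanism is as follows. A trajectory that spirals into a steady state at the rate $e^{-\gamma t}$ typically spans an infinite-dimensional space, but its high modes are extremely small, and the spiral itself is bi-Lipschitz to a segment. Suppose that the steady state also has a homoclinic loop. Each turn around the loop acts on the spiral, apart from the factor $e^{-\gamma t}$, by a symplectic scattering operator. Between turns the modes rotate, through angles that we can select. Many turns with suitable angles amplify any chosen set of high modes, and this opens the spiral into a simplex. A similar effect of non-conformality on Assouad dimension is familiar for self-affine sets \cite{Fr}.

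Two things have to be proved: that such a configuration occurs in \eqref{KdV}, and that infinitely many tiny coefficients do not vanish. For both we read \eqref{KdV} as an evolution in $x$, in which the steady state is a control. We use the Lie saturate method of Jurdjevic and Kupka \cite{JK}. We also use the idea that an irregular control makes all Lie brackets visible, which we take from the observable signals of Kuksin, Nersesyan and Shirikyan \cite{KNS}.

\section{Preliminaries}

Let $\dot H^r$ be the Sobolev space of $L$-periodic functions with mean zero, with norm $|u|_{H^r}=\||\partial_x|^ru\|_{L^2}$. Integrals without a differential are taken in $x$ over one period. We complexify real spaces and operators without comment. Put
\[
X=\dot H^{15},\qquad \cW=\dot H^{18};
\]
the indices only need to be large. We parametrize forces by steady states. Given $w\in\cW$, set $f=w_{xxx}+ww_x+\gamma w$. Then $v=u-w$ solves
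\begin{equation}\label{v}
v_t+\gamma v=\cL v-\tfrac12(v^2)_x,\qquad \cL=\cL_w=-\partial_x(\partial_x^2+w).
\end{equation}
If a solution $v$ is bounded in $X$ as $t\to-\infty$, then $w+v(t)\in\A$ for all $t$.

The local theory of \eqref{KdV} is a contraction argument for a quadratic integral equation in Bourgain's spaces \cite{Bo,CKSTT}; see \cite[\S2]{ET} for the damping and the force. Consequently the map $(v(0),w,\gamma)\mapsto v\in C([0,1];X)$ is $C^\infty$, also at $\gamma=0$. We write $\Phi$ for the time-one map of \eqref{v}. We use the standard theory of invariant manifolds \cite{HPS} and the Fredholm theory of exponential dichotomies \cite{He,Pa}.

Much of the argument concerns the linear equation
\begin{equation}\label{lin}
\psi_t=\cL\psi-(b\psi)_x,\qquad \textstyle\int b=0 .
\end{equation}
If $\delta$ solves the linearization of \eqref{v} along $v$, then $e^{\gamma t}\delta$ solves \eqref{lin} with $b=v$. If $v$ and $v+\delta$ both solve \eqref{v}, then $e^{\gamma t}\delta$ solves \eqref{lin} with $b=v+\delta/2$. Let $\Omega(\psi,\chi)=\int\psi\,\partial_x^{-1}\chi$. If $\psi$ and $\chi$ solve \eqref{lin} with the terms $-g_x$ and $-\tilde g_x$ added on the right, then
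\begin{equation}\label{green}
\frac{d}{dt}\Omega(\psi,\chi)=\int(g\chi-\tilde g\psi).
\end{equation}
By the unique continuation theorem of Saut and Scheurer \cite{SS}, a solution $\psi\in L^2_{\rm loc}(\R;\dot H^3)$ of \eqref{lin}, with $b,b_x$ locally bounded, that vanishes on an open set of the $(x,t)$ plane vanishes identically.

Let $\|b\|_n$ be the norm of $b$ in $C^1([n,n+1];\dot H^{12})$. The next two lemmas are proved in Appendix A.

\begin{lemma}\label{L1}
For $t,t'\in[n,n+1]$ the propagator $U_b(t,t')$ of \eqref{lin} is bounded on $\dot H^r$, $|r|\le4$, and smooth in $(w,b)$. On bounded sets of coefficients,
\[
\|U_b-U_{b'}\|_{\dot H^r\to\dot H^{r+1}}\le C\|b-b'\|_n,\qquad |r|\le3 .
\]
The spectrum of $\cL$ is discrete and symmetric about both axes. Its large eigenvalues are simple and imaginary, of the form $i(2\pi k/L)^3+O(1)$. Its generalized eigenfunctions form a Riesz basis of each $\dot H^r$, $|r|\le4$, and of $X$. The estimates for large eigenvalues are locally uniform in $w$.
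\end{lemma}

By symmetry, a simple imaginary eigenvalue stays imaginary when $w$ is perturbed. Suppose now that
\begin{equation}\label{H}
\begin{gathered}
\text{the imaginary eigenvalues of $\cL$ are simple and nonzero,}\\
\text{and all other eigenvalues $s$ satisfy $|\operatorname{Re}s|\ge0.9\gamma$.}
\end{gathered}
\end{equation}
Let $P^c$ be the spectral projection for the imaginary eigenvalues, and $X^c$ its range. The rest of the space is finite-dimensional. We write the imaginary eigenvalues as $\pm i\omega_k$, $k\ge1$, with $|\omega_k|$ increasing. We choose the signs and the eigenfunctions so that $\cL\phi_k=i\omega_k\phi_k$ and $\Omega(\phi_k,\bar\phi_k)=i$. For $\xi=\sum(z_k\phi_k+\bar z_k\bar\phi_k)\in X^c$,
\begin{equation}\label{coord}
|\xi|_{H^r}^2\simeq\sum k^{2r+1}|z_k|^2,\qquad \Omega(\xi,\xi')=-2\operatorname{Im}\sum z_k\bar z_k' .
\end{equation}

\begin{lemma}\label{L2}
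Assume \eqref{H}. There is $\delta_0>0$, locally uniform in $w$, such that the following hold in $\dot H^r$ for $-\frac12\le r\le3$.
\begin{enumerate}
\item Let $\sup_{n\ge0}\|b\|_n\le\delta_0$ and $\sum_{n\ge0}\|b\|_n\le K$. A solution of \eqref{lin} that is $O(e^{\gamma t/3})$ as $t\to+\infty$ is bounded on $\R_+$ by $C(K)|\psi(0)|$, and
\begin{equation}\label{hyp}
|(I-P^c)\psi(t)|\le C(K)|\psi(0)|\Big(e^{-\gamma t/2}+\sum_{n\ge0}e^{-\gamma|t-n|/2}\|b\|_n\Big).
\end{equation}
Moreover $\psi(t)-e^{t\cL}\xi_+\to0$ for some $\xi_+\in X^c$. If $\|b\|_n=O(e^{-cn})$ with $0<c\le\gamma/2$, the error is $O(e^{-ct})$.
\item Let $\sum_{n\in\mathbb Z}\|b\|_n\le\delta_0$. For each $\xi_-\in X^c$ there is a unique bounded solution with $\psi(t)-e^{t\cL}\xi_-\to0$ as $t\to-\infty$. It depends continuously on $(w,b)$, locally uniformly in $t$. The \emph{scattering operator} $\cS:\xi_-\mapsto\xi_+$ is invertible, preserves $\Omega$, and satisfies
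\[
\|\cS-I\|_{\dot H^r\to\dot H^{r+1}}\le C\sum\|b\|_n .
\]
\end{enumerate}
\end{lemma}

\begin{remark}\label{smooth}\rm
We shall use orbits of \eqref{v} that lie both on the unstable manifold of one equilibrium and on the stable, or strong stable, manifold of another or the same one. They are smooth in $t$ with values in $X$. Indeed, the unstable manifold is $C^\infty$ and finite-dimensional, finitely many Fourier coefficients are local coordinates on it, and in these coordinates \eqref{v} is a smooth ordinary differential equation. Orbits on these manifolds depend smoothly on their initial points in exponentially weighted norms. So the translates $v(\cdot+\tau)$ depend smoothly on $\tau$ in such norms.

The solutions of linear equations along $v$ used below are determined, up to a finite-dimensional kernel, by Fredholm problems that depend smoothly on $v$. Their translates are therefore smooth in $\tau$ as well. Hence all bounds and asymptotic formulas for these functions may be differentiated in $t$ any number of times. The equations then give the same bounds for three derivatives in $x$, uniformly in $x$.
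\end{remark}

\section{The Statement of the Main Result}

A metric space has finite Assouad dimension if and only if it is \emph{doubling}: for some $N$, every ball is covered by $N$ balls of half the radius. By a finite-dimensional Lipschitz manifold we mean any set that is locally bi-Lipschitz to a subset of some $\R^n$. This includes Lipschitz graphs and manifolds with boundary.

\begin{main}
Let $L>0$ and $\gamma>0$. There is an $L$-periodic $f\in C^\infty$ with mean zero such that the global attractor $\A$ of \eqref{KdV} has the following properties in the metric of $\dot H^r$, for every $0\le r\le2$.
\begin{enumerate}
\item For every $d\in\mathbb N$ and $\varepsilon>0$ there are $u_1,\dots,u_d\in\A$ and $\rho>0$ with
\[
\rho\le|u_i-u_j|_{H^r}\le(1+\varepsilon)\rho\qquad(i\ne j).
\]
\item $\A$ has infinite Assouad dimension and has no bi-Lipschitz embedding into any $\R^n$. In particular, no bounded linear map of finite rank has a Lipschitz inverse on the image of $\A$.
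\item $\A$ is contained in no finite-dimensional Lipschitz manifold. In particular, \eqref{KdV} has no inertial manifold.
\end{enumerate}
\end{main}

Parts (2) and (3) follow from (1). With $\varepsilon=\frac12$, the $d$ points lie in a ball of radius $\frac32\rho$, and a ball of a quarter of that radius contains at most one of them. So $\A$ is not doubling. On the other hand, subsets of $\R^n$ are doubling, and the property passes to bi-Lipschitz images and to finite unions. A compact subset of a Lipschitz manifold is therefore doubling.

It suffices to prove (1) for one period $L_*$ and all small damping coefficients. Indeed, $u\mapsto\ell^2u(\ell x,\ell^3t)$ divides the period by $\ell$ and multiplies the damping by $\ell^3$. With $\ell=nL_*/L$ and $n$ large, we obtain an example with period $L/n$ and the given damping $\gamma$. Its attractor is contained in the attractor for the period $L$.

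Section 4 develops the control argument. In Section 5 we use it to find a Bogdanov--Takens equilibrium with a trajectory spiralling into it. Unfolding this equilibrium gives a homoclinic loop (Section 6), which is generically nondegenerate (Section 7). In Section 8 we carry the spiral around the loop, and in Section 9 we choose the turns.

\section{The steady state as a control}

\subsection{Lie brackets}
Put $D=\partial_t+\gamma$ and $y=(v,\,v_x,\,v_{xx}+wv+\frac12v^2)$. Then \eqref{v} becomes
\begin{equation}\label{spatial}
\begin{gathered}
y_x=A_0(y)+w(x)A_1(y),\\
A_0(y)=(y_2,\ y_3-\tfrac12y_1^2,\ -Dy_1),\qquad A_1(y)=(0,-y_1,0).
\end{gathered}
\end{equation}
This is a control system in the variable $x$, whose state is a function of $t$. We use the bracket $[Z,Z']=dZ\,Z'-dZ'\,Z$, which is the commutator on linear fields. Let $E_{ij}$ be the $3\times3$ matrix units. We need three real Lie algebras, each generated by a version of $A_0,A_1$.
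\begin{itemize}
\item $\mathfrak g$ is generated by the fields in \eqref{spatial}. Its elements are triples of polynomials in $y$ and the $t$-derivatives of $y$, vanishing at $y=0$.
\item $\mathfrak a$ consists of the linear parts of the elements of $\mathfrak g$, with $D$ replaced by a variable $s$. Its generators are $A_0(s)=E_{12}+E_{23}-sE_{31}$ and $A_1=-E_{21}$.
\item $\hat{\mathfrak a}$ is generated by the fields $(A_0(s)y,\ \frac16y_1^3|_{s=0})$ and $(A_1y,0)$ on the space $\R^3[s]\times\R$.
\end{itemize}
In each case $A_0=\sE+\sY+\sN$ and $A_1=-\sF$. Here $\sE=E_{12}$, $\sF=E_{21}$, $\sY=E_{23}-sE_{31}$, and $\sN$ is the nonlinear term, which is absent in $\mathfrak a$. Since $\sF$ commutes with $\sY$ and $\sN$, we have $[A_1,A_0]=\sH:=E_{11}-E_{22}$. The elements $\sE,\sF,\sY,\sN$ are eigenvectors of $\operatorname{ad}\sH$ with the distinct nonzero eigenvalues $2,-2,-1,-3$. Thus all four belong to the algebra, and \emph{the ideal generated by $\sH$ is the whole algebra}.

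\begin{lemma}\label{L3}
\begin{enumerate}
\item $\mathfrak g$ contains $Z_K=(\partial_2K,-\partial_1K,0)$ for every polynomial $K(y_1,y_2)$ with no terms of degree less than two.
\item For every real polynomial $P$, the algebra $\mathfrak a$ contains $P(s^2)\sE$, $P(s^2)\sF$ and $\sY_P=P(s)E_{23}-sP(-s)E_{31}$. For $s_0\in\C\setminus\{0\}$, the values at $s_0$ of the elements of $\mathfrak a$ divisible by $s^4$ span $\mathfrak{sl}_3(\C)$.
\item $\hat{\mathfrak a}=\mathfrak a\ltimes\mathfrak c$, where $\mathfrak c$ is the space of all cubic forms on $\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fields $\sE,\sF,\sH,\sN$ are of this form, and the bracket of two such fields corresponds to the Poisson bracket. The forms of degree $n$ are an irreducible $\mathfrak{sl}_2$-module, and the Poisson bracket of $y_1^3$ and $y_2^n$ is a nonzero form of degree $n+1$. The claim follows by induction.

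(2) Direct computation gives
\begin{gather*}
[\sY,[\sE,\sY]]=s\operatorname{diag}(1,1,-2),\qquad [s\operatorname{diag}(1,1,-2),\sY_P]=3\sY_{sP},\\
[\sY_P,\sY]=-s\big(P(s)-P(-s)\big)\sF .
\end{gather*}
These identities and two applications of $\operatorname{ad}\sE$ give the first claim. The span in the second claim is a Lie algebra. Using $s^4\sE$, $s^4\sF$, $\sY_{s^4}$ and $\sY_{s^5}$, we see that it contains $E_{12},E_{21},E_{23},E_{31}$.

(3) The derivations $y_2\partial_{y_1}$ and $y_3\partial_{y_2}$, which come from $\sE$ and $\sY$, generate all cubic forms from $y_1^3$.
\end{proof}

Call $w\in H^n$, $n\ge18$, \emph{rough} on an interval if it belongs to $H^{n+1}$ on no subinterval. When no interval is named we mean the whole period. Rough functions are dense in $\dot H^n$, and they stay rough when a smooth function is added. A $C^1$ submanifold of finite codimension is locally a graph in finitely many smooth directions. So both the rough and the smooth functions are dense in it.

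\begin{lemma}\label{L4}
Let $w$ be rough on an open interval $I$. Let $Z\mapsto\Xi_Z\in C(I;\C)$ be a linear map on one of the three algebras, such that
\begin{equation}\label{star}
\frac{d}{dx}\Xi_Z=\Xi_{[Z,A_0]}+w\,\Xi_{[Z,A_1]}\qquad\text{for all }Z.
\end{equation}
If $\Xi_{A_1}$ is constant, then $\Xi_Z=0$ for all $Z$.
\end{lemma}

\begin{proof}
Iterating \eqref{star} shows that every $\Xi_Z$ lies in $H^{n+1}_{\rm loc}(I)$. Suppose that $\Xi_Z=0$. If $\Xi_{[Z,A_1]}$ were nonzero at some point, then $w=-\Xi_{[Z,A_0]}/\Xi_{[Z,A_1]}$ would be in $H^{n+1}$ near that point. So $\Xi_{[Z,A_1]}=0$, and then $\Xi_{[Z,A_0]}=0$. Thus the kernel of $\Xi$ is an ideal. It contains $\sH$, by \eqref{star} with $Z=A_1$.
\end{proof}

\subsection{The monodromy}
The equation $\cL\phi=s\phi$ is equivalent to the system $Y_x=(A_0(s)+wA_1)Y$ for $Y=(\phi,\phi_x,\phi_{xx}+w\phi)$. Let $\cY(x,s)$ be its fundamental matrix with $\cY(0,s)=I$. Let $\vec\phi(x,s)$ be the first row of $\cY$, regarded as a vector, and let $M(s)=\cY(L,s)$. By differentiation in $x$,
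\[
\cY(x,-s)^TB(s)\cY(x,s)=B(s),\qquad B(s)=\begin{pmatrix}0&-s&0\\ s&0&0\\ 0&0&1\end{pmatrix}.
\]
Hence $\cY(x,s)^{-1}e_2=-sB(s)^{-1}\vec\phi(x,-s)$. Define
\[
\cQ(s)=s^{-1}B(s)\big(M(s)^{-1}-I\big).
\]
This function is entire, because the third row of $M(0)$ is $(0,0,1)$. The equation $(s-\cL)\phi=-g_x$ adds the term $-ge_2$ to the system. Variation of constants therefore gives
\begin{equation}\label{res}
(s-\cL)^{-1}(-g_x)=\vec\phi(\cdot,s)\cdot\cQ(s)^{-1}\!\int\vec\phi(\cdot,-s)g\ +\ (\text{entire in }s).
\end{equation}
In particular, a simple zero $s\neq0$ of $\det(M(s)-I)$ is a simple eigenvalue of $\cL$. If $w$ is replaced by $w+b$, then $\cQ$ changes by
\begin{equation}\label{var}
-\int b\,\vec\phi(\cdot,-s)\vec\phi(\cdot,s)^T\,M(s)^{-1}+O(|b|_\infty^2).
\end{equation}

Let $G$ be the connected Lie group of transformations with Lie algebra $\hat{\mathfrak a}$ modulo $s^4$. The solution at $x=L$ of $g_x=(A_0+wA_1)g$, $g(0)=1$, in $G$ is
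\[
g(w)=\big(M(s)\bmod s^4,\ \sC\big),\qquad \sC(\alpha)=\frac16\int\big(\vec\phi(x,0)\cdot\alpha\big)^3 .
\]

\begin{theorem}\label{T1}
For every $g_*\in G$ there are a period $L$ and $w_*\in\cW$ such that $g(w_*)=g_*$, the derivative $dg(w_*)$ is onto, and all nonzero eigenvalues of $\cL_{w_*}$ are simple.
\end{theorem}

\begin{proof}
\emph{Step 1: density.} Let $\mathfrak R$ be the closure of the set of all $g(w)$, where $L>0$ and $w\in C_c^\infty(0,L)$ has mean zero. It is a semigroup, by concatenation. Let
\[
\mathfrak w=\{Z:\exp(tZ)\in\mathfrak R\text{ for all }t\ge0\}.
\]
By Trotter's formula this is a closed convex cone. It is invariant under conjugation by invertible elements of $\mathfrak R$. Two narrow spikes of masses $\tau$ and $-\tau$ show that $\mathfrak w$ contains
\[
\operatorname{Ad}(e^{\tau\sF})A_0=A_0-\tau\sH-\tau^2\sF\qquad(\tau\in\R).
\]
By convexity it contains $A_0-\tau^2\sF$.

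The upper left block of $R(t)=\exp t(\sE-\tau^2\sF)$ is
\[
\begin{pmatrix}\cos\tau t&\tau^{-1}\sin\tau t\\ -\tau\sin\tau t&\cos\tau t\end{pmatrix}.
\]
The element $\operatorname{Ad}(R(t)^{-1})(\sY+\sN)$ involves only the first row of $R(t)$ and the second column of $R(t)^{-1}$. So it is bounded for $\tau\ge1$. Take $t=\pi/\tau+c/\tau^2$ and let $\tau\to\infty$. Then
\[
\exp t(A_0-\tau^2\sF)\to\iota\,e^{-c\sF},\qquad \iota=\operatorname{diag}(-1,-1,1).
\]
Hence $\iota\in\mathfrak R$ and $\pm\sF\in\mathfrak w$. Conjugation by $\iota$ gives $\sE-\sY-\sN\in\mathfrak w$, and so $\sE\in\mathfrak w$. The group generated by $\sE-\sF$ is compact, so $\sF-\sE\in\mathfrak w$, and $-\sE\in\mathfrak w$. It follows that $\pm(\sY+\sN)\in\mathfrak w$. Thus $\pm A_0,\pm A_1\in\mathfrak w$, and $\mathfrak R=G$.

\emph{Step 2: surjectivity.} Take $w^0\in H^{18}$ with mean zero, compactly supported in $(0,1)$ and rough on a subinterval. For a variation $\dot w$,
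\[
g^{-1}dg\,\dot w=\int\dot w\operatorname{Ad}(g(x)^{-1})A_1 .
\]
Suppose that a covector $\eta$ annihilates these elements for all compactly supported $\dot w$ with mean zero. Then $\Xi_Z=\eta(\operatorname{Ad}(g(x)^{-1})Z)$ satisfies the hypotheses of Lemma \ref{L4}, so $\eta=0$. The controls near $w^0$ therefore reach an open set $O\subset G$. By Step 1 we can append a control that reaches a point of $g_*O^{-1}$. The periodic extension of the result has $g(w)=g_*$, with $dg(w)$ onto.

\emph{Step 3: simplicity.} Near this point, $\mathcal M=g^{-1}(g_*)$ is a manifold of finite codimension. Let $w\in\mathcal M$ be rough and $s_0\ne0$. We claim that the matrices $M^{-1}\partial_wM(s_0)\dot w$, $\dot w\in T_w\mathcal M$, span $\mathfrak{sl}_3(\C)$. If a functional $\ell$ annihilates them, then for some covector $\eta$ the functions
\[
\Xi_Z=\ell\big(\cY^{-1}Z(s_0)\cY\big)-\eta\big(\operatorname{Ad}(g(x)^{-1})Z\big)
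\]
satisfy \eqref{star} with $\Xi_{A_1}$ constant. They vanish by Lemma \ref{L4}. Taking $Z\in\mathfrak a$ divisible by $s^4$ gives $\ell=0$, which proves the claim.

By Lemma \ref{L1}, only the eigenvalues in a fixed disc need attention. Put
\[
\Delta(s,w)=\det(M-I)=\operatorname{tr}M-\operatorname{tr}M^{-1}.
\]
In a small open piece of $\mathcal M$, choose a point at which $\Delta(\cdot,w)$ has the largest number of distinct zeros in the disc. Near that point the zeros are smooth functions of $w$ with constant multiplicities. Suppose that one of them, $s(w)\ne0$, is multiple. Differentiating $\Delta(s(w),w)=0$ and using $\partial_s\Delta=0$, we find that $\partial_w\Delta$ vanishes on $T_w\mathcal M$. At rough points the claim gives $\operatorname{tr}((M+M^{-1})Z)=0$ for all traceless $Z$. Since $1$ is an eigenvalue of $M$, this means that $(M-I)^2=0$. By density, $M(s(w),w)$ satisfies this identity on an open subset of $\mathcal M$. The solutions of $(M-I)^2=0$ are $I$ and a complex manifold of dimension four. But by the claim, the derivatives of $w\mapsto M(s(w),w)$ at a rough point span a space of dimension at least seven. This is a contradiction.
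\end{proof}

\section{A degenerate steady state}

Let $\varrho(t)=\min(1,e^{-2\gamma t/3})$, and let $\ell^\infty_\varrho$ be the space of sequences $(\delta_n)_{n\in\mathbb Z}$ in $X$ with $\sup|\delta_n|_X/\varrho(n)<\infty$.

\begin{theorem}\label{T2}
There is a period $L$ such that, for all small $\gamma>0$, some $w_0\in\cW$ has the following properties.
\begin{enumerate}
\item The numbers $\pm\gamma$ are double eigenvalues of $\cL$. All other eigenvalues are simple and nonzero, and are either imaginary or satisfy $|\operatorname{Re}s|>2\gamma$. On the generalized eigenspace of $\gamma$, the projection of \eqref{v} has the form $\dot\alpha=\alpha'+\dots$, $\dot\alpha'=c\alpha^2+\dots$ with $c\ne0$, where the dots denote other quadratic terms. The sum and the product of the two eigenvalues near $\gamma$ have independent derivatives in $w$.
\item Equation \eqref{v} has a hyperbolic equilibrium $q$ and a solution $h$ with $h(-\infty)=q$ and $|h(t)|_X\le C\varrho(t)$. The operator
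\begin{equation}\label{trans}
(\delta_n)\mapsto\big(\delta_{n+1}-d\Phi(h(n))\delta_n\big)\quad\text{on }\ell^\infty_\varrho
\end{equation}
is onto, and its kernel is spanned by $(h_t(n))$.
\item There are open intervals $I_0$ and $J$, with $0\notin\bar J$, such that for $x\in I_0$ the set $\{t:h(x,t)\in J\}$ is a nonempty bounded interval on which $h_t\ne0$.
\end{enumerate}
Properties (2) and (3) persist for $w$ near $w_0$, and $h$ can be chosen to depend smoothly on $w$ in $\ell^\infty_\varrho$.
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $w$.} Write $\epsilon$ for $\gamma$. Let $\beta>0$ be a small number, fixed in Step 3, and let $\mu\in\R^2$ be small. Put
\begin{gather*}
p(\sigma)=(\sigma-1)^2+\mu_2(\sigma-1)+\mu_1,\qquad P(s)=\epsilon^2p(-s/\epsilon),\\
\sC(\alpha)=\tfrac23\alpha_2^3+\alpha_1^2\alpha_3+\tfrac\beta2\alpha_2(\alpha_1^2-\alpha_3^2).
\end{gather*}
By Lemma \ref{L3},
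\[
g_{\epsilon,\mu}=\big(\exp(\sY_P-(s^2+\epsilon^2)\sE)\bmod s^4,\ \sC\big)\in G .
\]
This element is smooth in $(\epsilon,\mu)$, and it does not depend on $\mu$ when $\epsilon=0$. Apply Theorem \ref{T1} to $g_*=g_{0,0}$. We obtain $L$, $w_*$, and a smooth family $w_{\epsilon,\mu}$ with $g(w_{\epsilon,\mu})=g_{\epsilon,\mu}$ and $w_{0,\mu}=w_*$. For this family, uniformly in $|\sigma|\le10$ and together with derivatives in $\mu$,
\[
\cP_\epsilon(\sigma):=\epsilon^{-2}\cQ(\epsilon\sigma)=\cP(\sigma)+O(\epsilon),\qquad
\cP(\sigma)=\begin{pmatrix}0&0&p(-\sigma)\\ 0&\sigma^2+1&0\\ p(\sigma)&0&0\end{pmatrix}.
\]
The leading coefficient $\cP_2$ of $\cP$ is invertible. So exactly six eigenvalues of $\cL$ tend to zero with $\epsilon$, namely $\epsilon$ times the zeros of $\det\cP_\epsilon$. The others stay close to the simple nonzero eigenvalues of $\cL_{w_*}$.

The two zeros near $\sigma=1$ are the roots of a polynomial like $p$, with coefficients $\mu+O(\epsilon)$ in the $C^1$ sense. We choose $\mu=O(\epsilon)$ so that $\sigma=1$ is a double zero, and we let $w_0$ be the corresponding $w_{\epsilon,\mu}$. This gives all of (1) except the form of the projected equation.

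\emph{Step 2: rescaling.} Every holomorphic $\C^3$-valued function $g$ on $|\sigma|\le10$ can be written uniquely as $\cP_\epsilon g_1+[g]$, where $g_1$ is holomorphic and $[g]$ is a polynomial of degree at most one. This is a perturbation of order $\epsilon$ of division by $\cP$. Define
\[
\cT g=\frac1{2\pi i}\oint_{|\sigma|=10}\vec\phi(\cdot,\epsilon\sigma)\cdot\cP_\epsilon(\sigma)^{-1}g(\sigma)\,d\sigma .
\]
The matrix $(M-I)\cQ^{-1}=-sMB^{-1}$ is entire, and its third row is divisible by $s$. Hence $\cT g$ is periodic and has mean zero. Let $P^0$ be the spectral projection for the six small eigenvalues. By \eqref{res},
\[
\cT g=\cT[g],\qquad \cL\cT g=\epsilon\cT(\sigma g),\qquad P^0(-F_x)=\epsilon^{-1}\cT\!\int\vec\phi(\cdot,-\epsilon\sigma)F
\]
for periodic functions $F$. For $\xi=\xi_0+\sigma\xi_1$ we have
\[
\cT\xi=\vec\phi(\cdot,0)\cdot\alpha+O(\epsilon|\xi|),\qquad \alpha=\cP_2^{-1}\xi_1 .
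\]
If $\cT\xi=0$, then also $\cT[\sigma\xi]=0$. The last formula then gives $|\xi_1|+|\xi_0|\le C\epsilon|\xi|$, so $\xi=0$. Thus $\cT$ is an isomorphism from these polynomials onto the range of $P^0$.

Write $v=\epsilon^2\cT\xi+\epsilon^{5/2}\tilde v$ with $P^0\tilde v=0$, and let $\tau=\epsilon t$. Then
\begin{equation}\label{hybrid}
\begin{aligned}
\frac{d\xi}{d\tau}&=[(\sigma-1)\xi]+\frac12\Big[\int\vec\phi(\cdot,-\epsilon\sigma)\big(\cT\xi+\epsilon^{1/2}\tilde v\big)^2\Big],\\
\tilde v(n+t)&=e^{t(\cL-\epsilon)}\tilde v(n)+O(\epsilon^{3/2}),\qquad 0\le t\le1 .
\end{aligned}
\end{equation}
The second line holds because the solution map of \eqref{v} is linear up to a smooth quadratic error. Its remainder is a function of $\xi$ and $\tilde v$ at time $n$, vanishes at the origin, and is $O(\epsilon^{3/2})$ in $C^1$ on bounded sets. Up to an error $O(\epsilon^{1/2})$ of the same kind, the first line is equivalent to $\cP(\partial_\tau+1)\alpha=\nabla\sC(\alpha)$ with $\mu=0$. This is the system
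\begin{equation}\label{model}
\begin{aligned}
\ddot\alpha_1&=\alpha_1^2-\beta\alpha_2\alpha_3,\\
\ddot\alpha_2+2\dot\alpha_2+2\alpha_2&=2\alpha_2^2+\tfrac\beta2(\alpha_1^2-\alpha_3^2),\\
\ddot\alpha_3+4\dot\alpha_3+4\alpha_3&=2\alpha_1\alpha_3+\beta\alpha_1\alpha_2 .
\end{aligned}
\end{equation}
The projection of \eqref{hybrid} on the generalized eigenspace of $\gamma$ is thus close to $\ddot\alpha_1=\alpha_1^2$. This completes the proof of (1).

\emph{Step 3: the limit system.} On $\alpha_1=\alpha_3=0$, system \eqref{model} is a damped oscillator. It has a saddle at $\alpha_2=1$ and a focus at $0$ with exponents $-1\pm i$. The energy $\frac12\dot\alpha_2^2+\alpha_2^2-\frac23\alpha_2^3$ decreases. So one branch $z(\tau)$ of the unstable manifold of the saddle converges to $0$. It takes each value slightly below $1$ exactly once, with $\dot z<0$.

At $q_0=(0,1,0)$ the exponents of \eqref{model} are
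\[
-1\pm\sqrt3,\qquad -1\pm\sqrt{1\pm i\beta}.
\]
Since $\operatorname{Re}\sqrt{1\pm i\beta}>1$, the point $q_0$ is hyperbolic with three unstable directions. At the origin exactly two exponents have real part larger than $-\frac23$, and none has real part $-\frac23$. The linearization of \eqref{model} along $(0,z,0)$, with the weight $\min(1,e^{-2\tau/3})$, is therefore Fredholm of index one.

It splits into an equation for $\alpha_2$, whose kernel is spanned by $\dot z$, and the system
\[
\ddot\alpha_1=-\beta z\alpha_3,\qquad (\partial_\tau+2)^2\alpha_3=\beta z\alpha_1 .
\]
For $\beta=0$ this system is invertible on the functions that are $O(e^{-2\tau/3})$ on the whole line. We fix $\beta$ so small that this remains true; note that $z$ does not depend on $\beta$. The full linearization then has a one-dimensional kernel and is onto.

\emph{Step 4: persistence.} We regard \eqref{hybrid} as a system for the function $\xi$ and the sequence $\tilde v(n)$, with the weight $\varrho$. On the kernel of $P^0$, the group $e^{t\cL}$ is the sum of a uniformly bounded group and a uniformly hyperbolic one. Hence the operator $\tilde v\mapsto(\tilde v(n+1)-e^{\cL-\epsilon}\tilde v(n))$ has an inverse of norm $O(\epsilon^{-1})$. After this inverse is applied, all errors in \eqref{hybrid} are $O(\epsilon^{1/2})$ in $C^1$.

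The implicit function theorem now gives a solution $h$ whose rescaled variables are $O(\epsilon^{1/2})$-close to those of $(0,z,0)$. The kernel of the linearization along $h$ is one-dimensional and close to that of the limit system. The same argument at $q_0$ gives an equilibrium $q$. It also shows that a solution which stays near $q$ in the rescaled variables as $t\to-\infty$ converges to $q$ exponentially. In particular $h(-\infty)=q$.

By \eqref{var}, the six small eigenvalues of $\cL_{w_0+q}$ are $\epsilon\sigma+o(\epsilon)$, where
\[
\det\big(\cP(\sigma)-d^2\sC(q_0)\big)=0 .
\]
So $q$ is hyperbolic with $3+n_*$ unstable directions, where $n_*$ is the number of eigenvalues of $\cL_{w_*}$ with positive real part. At the origin, $2+n_*$ exponents have real part larger than $-\frac23\gamma$. Thus \eqref{trans} has index one. Its kernel is one-dimensional and contains $h_t$, by Remark \ref{smooth}. This proves (2).

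Let $\varphi$ be the second component of $\vec\phi(\cdot,0)$. We have shown that, uniformly in $x$ and $t$,
\[
h=\epsilon^2\big(z(\epsilon t)\varphi+o(1)\big),\qquad h_t=\epsilon^3\big(\dot z(\epsilon t)\varphi+o(1)\big).
\]
The second formula follows from the closeness of the kernels. Choose $x_0$ with $\varphi(x_0)\ne0$. Then (3) holds for a small interval $I_0$ around $x_0$, with $J$ equal to $\epsilon^2\varphi(x_0)$ times an interval slightly below $1$. The last assertion of the theorem follows from (2) and the implicit function theorem.
\end{proof}

\section{The homoclinic loop}

From now on $L$, $\gamma$ and $w_0$ are as in Theorem \ref{T2}. For $w$ near $w_0$, equation \eqref{v} has a two-dimensional local center manifold $\Sigma\subset X$ at the origin, of class $C^5$ jointly with $w$. (The usual cut-off can be confined to the two central equations, so it does not affect the smoothness of the flow.) The equation on $\Sigma$ can be written as
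\[
\ddot\alpha=-\mu_1\alpha-\mu_2\dot\alpha+c\alpha^2+O(|\alpha\dot\alpha|+\dot\alpha^2+|\alpha|^3),
\]
where $c\ne0$ and $w\mapsto(\mu_1,\mu_2)$ is a submersion that vanishes at $w_0$. We use the Bogdanov--Takens scaling. Put $\mu_1=-\theta^2$ and $\mu_2=\theta\mu$, and rescale $\alpha$ by $\theta^2$ and time by $\theta$. The equation becomes
\[
\ddot\alpha=\alpha+c\alpha^2-\mu\dot\alpha+O(\theta).
\]
For $\theta=\mu=0$ there is a homoclinic loop. The derivative of its splitting with respect to $\mu$ is a nonzero multiple of $\int\dot\alpha^2dt$.

So there is a small piece $\cH$ of a $C^1$ hypersurface in $\cW$, as close to $w_0$ as we wish, on which \eqref{v} has an orbit $\Gamma\subset\Sigma$ homoclinic to the origin. It depends in a $C^1$ way on $w\in\cH$, in an exponentially weighted norm. Moreover $\sup|\Gamma|_X=O(\theta^2)$ and $\sum\|\Gamma\|_n=O(\theta)$. We fix $\theta$ so small that all smallness conditions below hold. Their constants are uniform near $w_0$.

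Let $\lambda$ and $-\kappa$ be the eigenvalues of the saddle on $\Sigma$. Then $0<\lambda,\kappa<\gamma/10$, and \eqref{H} holds. Put $\nu=\kappa/\lambda$. We record four properties of the loop.

\smallskip
(i) The bounded solutions of the linearization along $\Gamma$ are tangent to $\Sigma$, so they are multiples of $\Gamma_t$. The origin is hyperbolic, so the linearized operator on bounded functions has index zero. Thus the adjoint equation
\begin{equation}\label{adj}
\zeta_t-\gamma\zeta=\cL\zeta-(v\zeta+g)_x,
\end{equation}
with $v=\Gamma$ and $g=0$, has a nonzero exponentially decaying solution $\zeta_0$. For bounded $g$ it has a bounded solution if $\iint g\Gamma_t\,dt=0$. If $(\dot w,\dot\Gamma)$ is a variation along $\cH$, then \eqref{green} gives, for any bounded solution of \eqref{adj},
\begin{equation}\label{dual}
\iint g\dot\Gamma\,dt=\iint\dot w\,\Gamma\zeta\,dt .
\end{equation}
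In particular, the functional $m(\dot w)=\iint\dot w\,\Gamma\zeta_0\,dt$ vanishes on $T_w\cH$.

\smallskip
(ii) There is an interval $I_1$ such that, for $x\in I_1$, the curve $t\mapsto(\Gamma,\Gamma_x)(x,t)$ is an embedding of $\R$ into $\R^2\setminus\{0\}$. Indeed, the two functions in the Jordan chain of $\gamma$ at $w_0$ are not proportional on any interval. So their Wronskian is nonzero on some $\bar I_1$. For $x\in I_1$, the map $v\mapsto(v(x),v_x(x))$ is then a diffeomorphism on a fixed neighborhood of the origin in $\Sigma$.

\smallskip
(iii) Let $W(\psi)=\Gamma_t\psi_x-\Gamma_{tx}\psi$. If $\psi\ne0$ solves \eqref{lin} with $b=\Gamma$ and is bounded as $t\to+\infty$, then $W(\psi)$ vanishes on no open set. Otherwise $\psi=c(t)e^{\gamma t}\Gamma_t$ on a rectangle where $\Gamma_t\ne0$. The equation forces $c$ to be constant, and unique continuation gives $\psi=ce^{\gamma t}\Gamma_t$ everywhere. But $e^{\gamma t}\Gamma_t$ is unbounded, since $\kappa<\gamma$.

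\smallskip
(iv) Fix $N\ge1$. For every large $T$ there is an orbit $b\subset\Sigma$, just inside the loop, that turns around it at times $t_0<t_1<\dots<t_{N+1}$, where
\begin{equation}\label{times}
t_1=-t_0=T/2,\qquad t_{j+1}-t_j=\nu^jT+c_j'+o(1)\quad(T\to\infty).
\end{equation}
Here the $c_j'$ are constants. Moreover $b(t_j+\cdot)\to\Gamma$ locally uniformly, and $|b(t)|_X\le C\sum_je^{-c|t-t_j|}$ on $[t_0,t_{N+1}]$. To see this, linearize the planar saddle by a $C^1$ change of variables \cite{Ha}. A passage near the saddle of duration $T'$ enters at a distance proportional to $e^{-\lambda T'}$ from the stable manifold. It leaves at a distance proportional to $e^{-\kappa T'}$ from the unstable manifold. The return along the loop is a $C^1$ diffeomorphism. So the next duration $T''$ satisfies $e^{-\lambda T''}=(C+o(1))e^{-\kappa T'}$.

\smallskip
Finally we define the coefficients that matter. Apply Lemma \ref{L2}(1) with $b=h/2$, from a large time on. It gives
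\begin{equation}\label{a}
e^{\gamma t}h(t)=e^{t\cL}a+O(e^{-\gamma t/2}),\qquad a=\sum(a_k\phi_k+\bar a_k\bar\phi_k).
\end{equation}
Let $\cS$ be the scattering operator for $b=\Gamma$, and let $c_k$ be the coefficient of $\bar\phi_k$ in $\cS\phi_k$. The functions $|a_k|$, $|c_k|$, $\omega_k$ and $\nu$ are continuous on $\cH$.

\section{Nondegeneracy}

\begin{theorem}\label{T3}
For $w$ in a residual subset of $\cH\cap C^\infty$, all $a_k$ and all $c_k$ are nonzero, and the numbers $\nu^j\omega_k$, $j\ge0$, $k\ge1$, are linearly independent over $\mathbb Q$.
\end{theorem}

\begin{proof}
We have to exclude the zero sets of countably many continuous functions on $\cH$. Suppose that one of them has interior in $\cH\cap C^\infty$. By continuity it contains an open subset of $\cH\cap\dot H^n$ for some $n\ge18$. We fix a rough $w$ in this subset and derive a contradiction from Lemma \ref{L4}.

\emph{Step 0: finite parts and adjoint states.} Let $\mathcal O$ be the class of functions $g=g_1+\partial_t^2g_2$ on $\R$, with $g_1$ integrable and $g_2$ bounded. Fix $\rho\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
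\[
\cI(g)=\lim_{R\to\infty}\int_\R g(t)\rho(t/R)\,dt .
\]
For $g\in\mathcal O$ the limit exists, and $\cI(\partial_tg)=0$. On integrable functions $\cI$ is the integral.

The products that occur below have a common form on each half-line. Up to an exponentially decaying term, each is a sum of a nonconstant imaginary exponential and linear functionals of $e^{t(\cL'+i\omega)}\xi$. Here $\cL'=\cL_{w'}$ with $w'$ near $w$, and $\xi$ has no component along the eigenfunction whose eigenvalue is closest to $-i\omega$. Such products belong to $\mathcal O$. The contribution of the half-line to $\cI$ is given by the reduced resolvent $(\cL'+i\omega)^{-1}\xi$, so it is continuous in $w'$. By Remark \ref{smooth}, all this is uniform in $x$ and survives differentiation in $t$.

Let $v$ be $h$ or $\Gamma$, let $y$ be the corresponding solution of \eqref{spatial}, and write $A=A_0+wA_1$. To a solution $\zeta$ of \eqref{adj} we attach $\eta=(-\zeta_x,\zeta,\eta_3)$, where
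\[
\partial_x\eta_3=-\zeta,\qquad (\partial_t-\gamma)\eta_3=\zeta_{xx}+(w+v)\zeta+g .
\]
These two equations are compatible, and they determine $\eta_3$ up to a multiple of $e^{\gamma t}$. If $\zeta$ is bounded, we take $\eta_3$ bounded. If $e^{-\gamma t}\zeta$ is asymptotic to a multiple of $e^{\pm i\omega_kt}$ at $+\infty$, we require the same of $e^{-\gamma t}\eta_3$.

Then $\eta_x=-dA(y)^*\eta+ge_1$, where the star denotes the formal adjoint in $t$. For $Z\in\mathfrak g$ we have $\partial_xZ(y)-dA(y)Z(y)=[Z,A](y)$. Since $\cI$ kills derivatives in $t$,
\begin{equation}\label{d1}
\frac{d}{dx}\cI\big(\eta\cdot Z(y)\big)=\cI\big(\eta\cdot[Z,A](y)\big)+\cI\big(g\,Z_1(y)\big),
\end{equation}
provided the products lie in $\mathcal O$. Here $Z_1$ is the first component of $Z$. Note that
\[
\eta\cdot A_1(y)=-v\zeta,\qquad \eta\cdot Z_K(y)=-\nabla K(v,v_x)\cdot\vec\zeta,\qquad \vec\zeta=(\zeta,\zeta_x).
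\]
We shall obtain identities for all polynomials $K$ that vanish to third order at the origin. The integrals in them converge absolutely. By approximation in $C^3$ on a large disc, they then hold for all smooth $K$ that vanish near the origin.

\emph{Step 1: the eigenvalues.} We claim that $m,d\lambda,d\kappa,d\omega_1,\dots,d\omega_N$ are linearly independent at $w$, for every $N$. Let $s_i$ run over $\gamma+\lambda$, $\gamma-\kappa$ and $i\omega_1,\dots,i\omega_N$. These are simple eigenvalues of $\cL$ with distinct squares. Let $Y^\pm_i$ be the periodic solutions of the linear system in Section 4.2 for $\pm s_i$, and let $\varphi_i^\pm$ be their first components. By \eqref{green}, $ds_i\,\dot w$ is a nonzero multiple of $\int\dot w\,\varphi_i^+\varphi_i^-$.

A linear relation therefore gives constants $C_i$, not all zero, such that $\Xi_{A_1}$ is constant for
\[
\Xi_Z=C_0\,\cI\big(\eta^0\cdot Z(y)\big)+\sum_{i\ge1}C_i\,(Y_i^-)^TB(s_i)Z^{\rm lin}(s_i)Y_i^+ .
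\]
Here $y$ and $\eta^0$ belong to $\Gamma$ and $\zeta_0$, and $Z^{\rm lin}\in\mathfrak a$ is the linear part of $Z$. These functions satisfy \eqref{star}, so they all vanish. Taking $Z=Z_K$ gives
\[
C_0\int_\R\nabla K(\Gamma,\Gamma_x)\cdot\vec\zeta_0\,dt=0 .
\]
For $x\in I_1$, property (ii) allows us to make $\nabla K$ equal, along the curve, to any compactly supported normal field. Hence $C_0W(e^{-\gamma t}\zeta_0)=0$ on $I_1\times\R$, and $C_0=0$ by (iii). Now take $Z^{\rm lin}=P(s^2)\sF$. This gives $\sum C_is_iP(s_i^2)\varphi_i^+\varphi_i^-=0$ for every $P$, so all $C_i$ vanish. The claim is proved.

It follows that $T_w\cH=\ker m$, and that $(\nu,\omega_1,\dots,\omega_N)$ is a submersion on $\cH\cap\dot H^n$ at $w$. So no nontrivial polynomial in these quantities vanishes near $w$.

\emph{Step 2: the coefficients $a_k$.} Suppose that $a_k=0$ near $w$ on $\cH\cap\dot H^n$. By Lemma \ref{L2}(2), applied to $h$ cut off to large times, equation \eqref{lin} with $b=h$ has a solution
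\[
\chi=e^{-i\omega_kt}\bar\phi_k+O(e^{-\gamma t/2})\qquad(t\to+\infty).
\]
Then $\zeta=e^{\gamma t}\chi$ solves \eqref{adj} with $v=h$ and $g=0$. The quantity $\Omega(h_t,\zeta)$ is constant. By \eqref{a} it is a multiple of $a_k$, so it is zero.

Theorem \ref{T2}(2) says that the unstable manifold of $q$ and the strong stable manifold of the origin meet transversally along $h$, in the direction $h_t$ only. We may add to $\chi$ any solution that is $O(e^{-\gamma t/2})$ at $+\infty$. These solutions represent the annihilator of the tangent space of the strong stable manifold. So we can arrange that $\Omega(\cdot,\zeta)$ annihilates the tangent space of the unstable manifold of $q$. Then $\zeta$ decays exponentially as $t\to-\infty$.

Let $w'\in\cH\cap\dot H^n$ be near $w$, and let $h'$ be the corresponding orbit. By \eqref{green},
\[
\frac{d}{dt}\Omega(h'-h,\zeta)=\int\Big((w'-w)h'+\tfrac12(h'-h)^2\Big)\zeta .
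\]
Since $a_k(w')=a_k(w)=0$, the function $\Omega(h'-h,\zeta)$ lies in $\mathcal O$. So $\cI$ of the right side is zero. We have $|h'-h|_X\le C|w'-w|_{\cW}\,\varrho$, and $\varrho^2\zeta$ is integrable. Dividing by $|w'-w|_{\cW}$ and letting $w'\to w$ along a curve, we get $\cI\int\dot w\,h\zeta=0$ for all $\dot w\in\dot H^n\cap\ker m$.

Hence $\cI(h\zeta)+C_0\,\cI(\Gamma\zeta_0)$ is constant in $x$, for some $C_0$. Let $\Xi_Z$ be the sum of $\cI(\eta\cdot Z(y))$, formed with $(h,\zeta)$, and $C_0$ times the same expression formed with $(\Gamma,\zeta_0)$. The products lie in $\mathcal O$ because $a_k=0$. By \eqref{d1} and Lemma \ref{L4}, all $\Xi_Z$ vanish.

Take $K=K(y_1)$, with $K(0)=0$ and $K'\in C_c^\infty(J)$. The loop is so small that it takes no values in $J$. Therefore $\int_\R K'(h)\zeta\,dt=0$ for every $x$. By Theorem \ref{T2}(3), $\zeta$ vanishes on the open set where $x\in I_0$ and $h\in J$. Unique continuation gives $\chi=0$, a contradiction.

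\emph{Step 3: the coefficients $c_k$.} Suppose that $c_k=0$ near $w$ on $\cH\cap\dot H^n$. Let $\psi$ and $\chi$ be the bounded solutions of \eqref{lin}, with $b=\Gamma$, that are asymptotic to $e^{i\omega_kt}\phi_k$ at $-\infty$ and at $+\infty$, respectively. At $+\infty$, $\psi$ has no component along $\bar\phi_k$. Hence $\Omega(\psi,\chi)=0$, and so $\chi$ has no component along $\bar\phi_k$ at $-\infty$.

For nearby $w'$, with corresponding $\Gamma'$ and $\psi'$, we have
\[
\frac{d}{dt}\Omega(\psi',\chi)=\int(w'-w+\Gamma'-\Gamma)\psi'\chi,\qquad \Omega(\psi',\chi)\in\mathcal O .
\]
As in Step 2, $\cI\int(\dot w+\dot\Gamma)\psi\chi=0$ for every variation along $\cH\cap\dot H^n$. The same argument with $w'=w$ and $\Gamma'$ a translate of $\Gamma$ gives $\iint\Gamma_t\psi\chi\,dt=0$. So \eqref{adj}, with $v=\Gamma$ and $g=\psi\chi$, has a bounded solution $\zeta$. By \eqref{dual}, $\cI\int\dot w(\psi\chi+\Gamma\zeta)=0$ for $\dot w\in\dot H^n\cap\ker m$. After a multiple of $\zeta_0$ is added to $\zeta$, the function $\cI(\psi\chi+\Gamma\zeta)$ is constant in $x$.

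Let $\eta$ and $\tilde\eta$ be attached to $\zeta$ and to $e^{\gamma t}\chi$. Put $\tilde y=e^{-\gamma t}(\psi,\psi_x,\psi_{xx}+(w+\Gamma)\psi)$, so that $\tilde y_x=dA(y)\tilde y$. Then
\[
(\partial_x-dA(y))\,dZ(y)\tilde y=d[Z,A](y)\tilde y-Z_1(y)\tilde y_1e_2 .
\]
When this is paired with $\tilde\eta$, the last term gives $-\psi\chi Z_1(y)$, which cancels the last term in \eqref{d1}. So the functions
\[
\Xi_Z=\cI\big(\eta\cdot Z(y)+\tilde\eta\cdot dZ(y)\tilde y\big)
\]
satisfy \eqref{star}, and $\Xi_{A_1}=-\cI(\Gamma\zeta+\psi\chi)$ is constant. Lemma \ref{L4} gives
\[
\int_\R\Big(\nabla K(\Gamma,\Gamma_x)\cdot\vec\zeta+\nabla^2K(\Gamma,\Gamma_x)(\vec\psi,\vec\chi)\Big)dt=0 .
\]
For $x\in I_1$, let $K$ be the square of the distance to the curve in (ii), multiplied by an arbitrary smooth function supported near a point of the curve. The first term drops out, and we obtain $W(\psi)W(\chi)=0$ on $I_1\times\R$. One of the factors then vanishes on an open set, which contradicts (iii).

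Since $\cH\cap C^\infty$ is a Baire space, the theorem follows.
\end{proof}

\section{Trajectories near the loop}

We now fix a smooth $w$ as in Theorem \ref{T3}. Let $\mathbb T^\infty$ be the compact group of the rotations $(z_k)\mapsto(e^{i\vartheta_k}z_k)$ of $X^c$. By a \emph{word} we mean an operator
\[
\Theta=\theta_N\cS\theta_{N-1}\cdots\theta_1\cS\theta_0,\qquad N\ge1,\quad\theta_j\in\mathbb T^\infty .
\]
Put $a(\tau)=e^{\tau(\cL-\gamma)}a$.

\begin{theorem}\label{T4}
Let $\Theta$ be a word, and let $\tau_1,\dots,\tau_d\in[0,1]$. There are sequences $u^i_l\in\A$ and $R_l>0$ such that
\[
R_l(u^i_l-u^j_l)\to\Theta\big(a(\tau_i)-a(\tau_j)\big)\quad\text{in }\dot H^{5/2},\qquad l\to\infty .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the angles.} Take the orbit $b$ of (iv). Put $m_0=t_1/2$, and put $m_j=(t_j+t_{j+1})/2$ for $1\le j\le N$. Consider the durations
\[
d_0=t_1,\qquad d_j=t_{j+1}-t_j\quad(0<j<N),\qquad d_N=m_N-t_N .
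\]
By \eqref{times}, each $d_j$ is a nonzero rational multiple of $\nu^jT$, plus a constant, plus $o(1)$. By Theorem \ref{T3} and Kronecker's theorem, there is a sequence $T\to\infty$ along which $e^{d_j\cL}\to\theta_j$ strongly on $X^c$, for all $j$ at once. All limits below are taken along this sequence.

\emph{Step 2: orbits of the attractor that follow $b$.} Let $n_1=\lceil m_N\rceil$. Put $b_n=b(n)$ for $0\le n\le n_1$, and $b_n=0$ for $n<0$. Consider in $\ell^\infty_\varrho$ the system
\[
\delta_{n+1}=\Phi(b_n+\delta_n)-b_{n+1}\quad(n<n_1),\qquad \delta_{n+1}=\Phi(\delta_n)\quad(n\ge n_1).
\]
The sequence $h(n+\tau_i)$ solves it up to an error of size $|b_0|_X$ at $n=-1$, and $O(|b_n|_X|h(n)|_X)$ for $0\le n<n_1$. This error tends to zero in $\ell^\infty_\varrho$, because $h=O(e^{-\gamma t})$ and $b_n\to0$ for each fixed $n$.

The linearization of the system differs by $O(\sup|b_n|_X)$ from the operator \eqref{trans} for $h(\cdot+\tau_i)$. Since the loop is small, it has a uniformly bounded right inverse. So there is a solution $\delta^i$ with $\delta^i-h(\cdot+\tau_i)\to0$ in $\ell^\infty_\varrho$.

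For $n\le n_1$, the sequence $b_n+\delta^i_n$ is an orbit of $\Phi$ that is bounded backward. Let $v^i$ be the corresponding solution of \eqref{v}. Then $w+v^i(t)\in\A$. We put $\delta^i(t)=v^i(t)-b(t)$ on $[0,n_1]$, and we continue $\delta^i$ as a solution of \eqref{v} for $t\ge n_1$.

\emph{Step 3: the differences.} The function $\psi=e^{\gamma t}\delta^i$ is $O(e^{\gamma t/3})$. It solves \eqref{lin} on $\R_+$ with the coefficient
\[
\tilde b=b\,\mathbf 1_{[0,n_1]}+\tfrac12\delta^i .
\]
By (iv) and dominated convergence,
\begin{equation}\label{l1}
\sum_{n\ge0}\Big\|\tilde b-\tfrac12h(\cdot+\tau_i)-\sum_{j=1}^N\Gamma(\cdot-t_j)\Big\|_n\to0 .
\end{equation}
Apply Lemma \ref{L2}(1) from a fixed large time on. It shows that $\psi$ is bounded in $\dot H^{5/2}$, uniformly in $T$. By \eqref{hyp}, $(I-P^c)\psi\to0$ at each of the times $m_0,\dots,m_N$.

On bounded intervals, $\psi\to e^{\gamma t}h(t+\tau_i)$. Between a large fixed time and $m_0$, the sum of $\|\tilde b\|_n$ is small, so $e^{-t\cL}P^c\psi$ changes little. With \eqref{a} this gives
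\[
\psi(m_0)=e^{m_0\cL}a(\tau_i)+o(1).
\]

On $[m_{j-1},m_j]$ we compare $\psi$ with the bounded solution for the coefficient $\Gamma(\cdot-t_j)$ whose incoming datum is $e^{-m_{j-1}\cL}P^c\psi(m_{j-1})$. By \eqref{l1}, the difference solves the equation with this coefficient, up to errors on unit intervals whose sum is $o(1)$. Its central and stable components at $m_{j-1}$ are $o(1)$, and so is its unstable component at $m_j$. Since $\sum\|\Gamma\|_n$ is small, variation of constants with these boundary data shows that the difference is $o(1)$ throughout. Hence
\[
\psi(m_j)=e^{(m_j-t_j)\cL}\,\cS\,e^{(t_j-m_{j-1})\cL}P^c\psi(m_{j-1})+o(1).
\]
Composing these relations, we obtain
\[
\psi(m_N)=e^{d_N\cL}\cS\cdots\cS e^{d_0\cL}a(\tau_i)+o(1)\to\Theta a(\tau_i).
\]
The orbit $b$ is the same for all $i$. So the theorem holds with $u^i=w+v^i(m_N)$ and $R=e^{\gamma m_N}$.
\end{proof}

\section{Simplices in the attractor}

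Let $\ell^2_r$ be the space of sequences with $\sum k^{2r}|z_k|^2<\infty$. By \eqref{coord}, it is the space $X^c$ with the norm of $\dot H^{r-1/2}$. Let $\cG$ be the closure of the set of words in the strong operator topology of $\ell^2_3$. Multiplication is separately continuous, so $\cG$ is a semigroup.

\begin{theorem}\label{T5}
For every $k$, every real line in the plane of $z_k$, and every $\Lambda>0$, the semigroup $\cG$ contains the map that multiplies this line by $\Lambda$, multiplies the perpendicular line by $\Lambda^{-1}$, and fixes all other modes.
\end{theorem}

\begin{proof}
We first show that $\cS^{-1}\in\cG$. The argument is a version of Krein's criterion for strong stability \cite{YS}. Let $\theta z=(ie^{i/k}z_k)$ and $V=\cS\theta$. By Lemma \ref{L2}(2), the operator $\cS-I:\ell^2_r\to\ell^2_{r+1}$ has small norm for $r=0,1,2$. We have
\[
\Omega(z,\theta z)=2\sum\cos(1/k)|z_k|^2 .
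\]
So the $V$-invariant quadratic form $\Omega(z,Vz)$ is positive definite on $\ell^2_0$. Thus $V$ is orthogonal for an equivalent norm.

The operator $I+\theta^2$ multiplies $z_k$ by $1-e^{2i/k}$, so it is an isomorphism from $\ell^2_r$ onto $\ell^2_{r+1}$. For $r=0,1,2$ the same is then true of $I+V^2$. In particular $I+V^2$ is compact on $\ell^2_0$, so $V$ has pure point spectrum there. Hence $V^{n_j}\to I$ strongly on $\ell^2_0$ for some $n_j\to\infty$. Since $(I+V^2)^3$ commutes with $V$ and is an isomorphism from $\ell^2_0$ onto $\ell^2_3$, the convergence also holds on $\ell^2_3$. Therefore $\cG$ contains $\mathbb T^\infty$, $\cS$, $V^{-1}$ and $\cS^{-1}=\theta V^{-1}$.

Let $\mathfrak h$ be the set of bounded operators $Z$ on $\ell^2_3$ with $e^{tZ}\in\cG$ for all real $t$. By Trotter's formula it is a norm-closed vector space. It is invariant under conjugation by $\cS^{\pm1}$ and by $\mathbb T^\infty$. It contains the generator $J_k$ of the rotations of the $k$-th mode. So it contains the operator $Z=\cS^{-1}J_k\cS$, which has rank two.

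Because $Z$ has finite rank, its conjugates under $\mathbb T^\infty$ depend continuously on the rotation in norm. Average $Z$ over the rotations that fix the $k$-th mode. This gives a block diagonal element of $\mathfrak h$. Subtract from it its conjugate under $z_k\mapsto iz_k$. What remains is twice the antilinear part of the $k$-th diagonal block of $Z$.

This part is not zero. The $k$-th diagonal block of $\cS$ is $z_k\mapsto\alpha z_k+\bar c_k\bar z_k$, where $\alpha$ is close to $1$ and $c_k\ne0$. Hence the form $\Omega(z,Zz)=2|(\cS z)_k|^2$ contains the term $4\operatorname{Re}(\alpha c_kz_k^2)$. After conjugation by rotations, we find that $\mathfrak h$ contains every map $z_k\mapsto c\bar z_k$, $c\in\C$, extended by zero on the other modes. Their exponentials are the required maps.
\end{proof}

\begin{proof}[Proof of the main theorem]
By the reductions in Section 3, it remains to prove (1) for the smooth force $f=w_{xxx}+ww_x+\gamma w$. Fix $r\in[0,2]$, $d$, and a small $\varepsilon'>0$. Let $e_k$ be the function $a_k\phi_k+\bar a_k\bar\phi_k$, normalized in $\dot H^r$; this is possible because $a_k\ne0$. The $e_k$ tend weakly to zero. Choose $k_1<\dots<k_d$ so large and so sparse that $e_{k_1},\dots,e_{k_d}$ are orthonormal up to errors smaller than $\varepsilon'$.

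If $|\omega_{k_1}|$ and the ratios $|\omega_{k_{j+1}}/\omega_{k_j}|$ are large enough, we can fix the phases $\omega_{k_j}\tau$ one after another on nested intervals of small $\tau$. This gives $\tau_1,\dots,\tau_d\in[0,1]$ with
\[
\big|e^{-\gamma\tau_i}\cos(\omega_{k_j}\tau_i)-\delta_{ij}\big|<\varepsilon'\qquad(1\le i,j\le d).
\]

By Theorem \ref{T5}, $\cG$ contains an operator $\Theta_\Lambda$ that sends each $a_{k_j}\phi_{k_j}+\bar a_{k_j}\bar\phi_{k_j}$ to $\Lambda e_{k_j}$, contracts the perpendicular directions in these $d$ planes when $\Lambda$ is large, and fixes all other modes. As $\Lambda\to\infty$,
\[
\Lambda^{-1}\Theta_\Lambda a(\tau_i)\to e^{-\gamma\tau_i}\sum_{j=1}^d\cos(\omega_{k_j}\tau_i)\,e_{k_j}=e_{k_i}+O(d\varepsilon').
\]
Fix a large $\Lambda$. Then choose a word $\Theta$ that is close to $\Theta_\Lambda$ on the $d$ vectors $a(\tau_i)$. Theorem \ref{T4} gives points $u_1,\dots,u_d\in\A$ and $R>0$ such that
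\[
R\Lambda^{-1}|u_i-u_j|_{H^r}=\sqrt2+O(d\varepsilon')\qquad(i\ne j).
\]
Taking $\varepsilon'$ small completes the proof.
\end{proof}

\begin{remark}\rm
The forces obtained here correspond to a residual subset of a piece of hypersurface of smooth steady states, with period $L/n$. We do not know whether the conclusion holds for a residual subset of an open set of forces. The theorem shows that the history of the low modes in the determining form of \cite{JST} cannot be replaced by a Lipschitz dependence on the present values of finitely many Lipschitz observables. It does not exclude changes of variables that fail to be bi-Lipschitz.
\end{remark}

\appendix
\section{The linear equation}

\begin{proof}[Proof of Lemma \ref{L1}]
We use two steps of the usual reduction of the Airy operator to constant coefficients, as in \cite{BBM}. Put $u=w+b$ and $c=-\frac13\partial_x^{-1}u$. Let $\Pi$ be the projection onto functions with mean zero, and let $Q_N$ be the projection onto the Fourier modes with $|k|>N$. Define
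\[
\mathcal K=I+\Pi\big(c\,\partial_x^{-1}+\tfrac12c^2\partial_x^{-2}\big)Q_N .
\]
For large $N$ this operator is invertible on $\dot H^r$, $|r|\le4$. In
\[
(\partial_t+\partial_x^3+\partial_xu)\mathcal K-\mathcal K(\partial_t+\partial_x^3)
\]
the coefficient of order one is $3c_x+u=0$. The coefficient of order zero is $(3c_x+u)_x+c(3c_x+u)=0$. So $\tilde\psi=\mathcal K^{-1}\psi$ solves
\[
\tilde\psi_t=-\tilde\psi_{xxx}+R(t)\tilde\psi ,
\]
where $R(t)$ is bounded on $\dot H^r$ for $|r|\le4$ and maps $\dot H^r$ to $\dot H^{r+1}$ for $|r|\le3$. The operators $R(t)$ and $\mathcal K-I$ depend smoothly on $(u,u_t)\in\dot H^{12}\times\dot H^{12}$ in these norms. The assertions about $U_b$ follow from Duhamel's formula.

For $b=0$ we see that $\cL$ is similar to a bounded perturbation of $-\partial_x^3$. The eigenvalues of $-\partial_x^3$ are simple, and their gaps tend to infinity. By \cite[Theorem V.4.15a]{Ka} and its proof, the large eigenvalues of $\cL$ are simple and have the stated form, and the generalized eigenfunctions form a Riesz basis. This extends to $X$, which is the domain of $\cL^5$ in $\dot H^0$. The operator $\cL$ is real and skew with respect to $\Omega$, which gives the symmetry of its spectrum. A large eigenvalue is alone in its disc, so it is imaginary.
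\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
By Lemma \ref{L1},
\[
\psi(n+1)=(e^\cL+R_n)\psi(n),\qquad \|R_n\|_{\dot H^r\to\dot H^{r+1}}\le C\|b\|_n .
\]
Let $P^u$ and $P^s$ be the unstable and stable spectral projections of $\cL$. Choose an equivalent norm in which $e^\cL$ is an isometry on $X^c$, and expands or contracts by at least the factor $e^{0.8\gamma}$ on the ranges of $P^u$ and $P^s$.

(1) If $|P^u\psi(n)|>|(I-P^u)\psi(n)|$ for some $n$, then for small $\delta_0$ this inequality persists, and $\psi$ grows faster than $e^{\gamma t/2}$. So it never holds. Therefore
\[
|(I-P^u)\psi(n+1)|\le(1+C\|b\|_n)\,|(I-P^u)\psi(n)| ,
\]
which gives the bound. Variation of constants, forward for $P^s\psi$ and backward from $+\infty$ for $P^u\psi$, gives \eqref{hyp}. The increments of $e^{-n\cL}P^c\psi(n)$ are $O(\|b\|_n)$, which gives $\xi_+$ and the rate of convergence.

(2) The bounded solutions with incoming datum $\xi_-$ are the solutions of
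\begin{align*}
\psi(n)=e^{n\cL}\xi_-&+\sum_{j<n}e^{(n-1-j)\cL}(P^c+P^s)R_j\psi(j)\\
&-\sum_{j\ge n}e^{(n-1-j)\cL}P^uR_j\psi(j).
\end{align*}
The right side is a contraction in the supremum norm. Moreover,
\[
\cS\xi_--\xi_-=\sum_je^{-(j+1)\cL}P^cR_j\psi(j).
\]
This gives the estimate for $\cS-I$, and hence the invertibility of $\cS$. By \eqref{green}, $\cS$ preserves $\Omega$.
\end{proof}

\end{document}
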